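\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{array}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\dih}[1]{\mathrm{Dih}(#1)}
\newcommand{\frob}{\mathrm{Frob}(20)}
\newcommand{\cyc}[1]{\mathrm{C}_{#1}}
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\am}[2]{\mathcal{Q}_{#1}^{#2}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nml}{\trianglelefteq}

\title{A short classification of the symmetric actions\\ on the quintic tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Morgan's theorem that there are exactly
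25 finite, primitive amalgams of degree $(5,2)$, and we present their universal
completions. The earlier proof rests on several classification theorems of Weiss
and on work of Zhou and Feng. Ours uses only elementary finite group theory and
the dictionary between amalgams and trees.
\end{abstract}

\section{Introduction}

A group $G$ of automorphisms of a connected graph is \emph{symmetric} if it is
transitive on arcs, and \emph{locally finite} if its vertex stabilisers are
finite. Write $\Gamma_5$ for the regular tree of valency five. Our purpose is to
give a simpler proof of the following two theorems of Morgan \cite{morgan}.

\begin{thm}\label{thm:tree}
Every locally finite, symmetric subgroup of $\aut{\Gamma_5}$ has one of the 25
presentations in Tables \ref{tab:pres} and \ref{tab:pres2}, and each of these
presentations belongs to such a subgroup.
\end{thm}

\begin{thm}\label{thm:main}
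Up to isomorphism there are exactly 25 finite, primitive amalgams of degree
$(5,2)$, and no two of them have the same type. Table \ref{tab:main} lists the
types, and Tables \ref{tab:pres} and \ref{tab:pres2} present the universal
completions.
\end{thm}

\begin{table}[ht]
\centering\small
\setlength{\extrarowheight}{2pt}
\begin{tabular}{c|c|c|c}
\hline\hline
Amalgam & $A_1$ & $A_2$ & $B$\\ \hline\hline
$\am11$ & $\cyc5$ & $\cyc2$ & $1$\\
$\am12$ & $\dih{10}$ & $2^2$ & $\cyc2$\\
$\am13$ & $\dih{10}$ & $\cyc4$ & $\cyc2$\\
$\am14$ & $\dih{20}$ & $\dih8$ & $2^2$\\ \hline
$\am21$ & $\frob$ & $\cyc4\times\cyc2$ & $\cyc4$\\
$\am22$ & $\frob$ & $\cyc8$ & $\cyc4$\\
$\am23$ & $\frob$ & $\dih8$ & $\cyc4$\\
$\am24$ & $\frob$ & $\mathrm{Q}_8$ & $\cyc4$\\
$\am25$ & $\frob\times\cyc2$ & $\cyc4\circ\dih8$ & $\cyc4\times\cyc2$\\
$\am26$ & $\frob\times\cyc2$ & $\mathrm{M}_{16}$ & $\cyc4\times\cyc2$\\
$\am27$ & $\alt5$ & $\sym4$ & $\alt4$\\
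$\am28$ & $\alt5$ & $\alt4\times\cyc2$ & $\alt4$\\
$\am29$ & $\sym5$ & $\sym4\times\cyc2$ & $\sym4$\\ \hline
$\am31$ & $\frob\times\cyc4$ & $\cyc4\wr\cyc2$ & $\cyc4\times\cyc4$\\
$\am32$ & $\alt5\times\alt4$ & $\alt4\wr\cyc2$ & $\alt4\times\alt4$\\
$\am33$ & $(\sym5\times\sym4)^+$ & $\alt4^2:2^2$ & $(\sym4\times\sym4)^+$\\
$\am34$ & $(\sym5\times\sym4)^+$ & $\alt4^2:\cyc4$ & $(\sym4\times\sym4)^+$\\
$\am35$ & $\sym5\times\sym4$ & $\sym4\wr\cyc2$ & $\sym4\times\sym4$\\ \hline
$\am41$ & $2^4:\alt5$ & $2^{2+4}:\sym3$ & $2^{2+4}:3$\\
$\am42$ & $2^4:\alt5$ & $2^{2+4}:\cyc6$ & $2^{2+4}:3$\\
$\am43$ & $2^4:(\alt5\times\cyc3)$ & $(2^{2+4}:3):\sym3$ & $2^{2+4}:3^2$\\
$\am44$ & $2^4:(\alt5\times\cyc3)$ & $(2^{2+4}:3):\cyc6$ & $2^{2+4}:3^2$\\
$\am45$ & $2^4:\sym5$ & $2^{2+4}:(\sym3\times\cyc2)$ & $2^{2+4}:\sym3$\\
$\am46$ & $2^4:(\sym5\times\sym3)^+$ & $2^{2+4}:\sym3^2$ & $2^{2+4}:(3^2:2)$\\ \hline
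$\am51$ & $2^6:(\sym5\times\sym3)^+$ & $2^{4+4}:(3^2:4)$ & $2^{4+4}:(3^2:2)$\\
\hline\hline
\end{tabular}
\caption{The 25 types. A superscript $+$ selects the pairs of permutations of
equal sign, and $\mathrm{M}_{16}$ is the modular group of order 16. The exact
extensions are constructed in Sections \ref{sec:large}--\ref{sec:nonsol}.}
\label{tab:main}
\end{table}

An $s$-arc is a walk of length $s$ without backtracking. We call $G$
\emph{$s$-transitive} if it is transitive on $s$-arcs but not on $(s+1)$-arcs.

\begin{cor}\label{cor:graphs}
Let $G$ be a locally finite, symmetric group of automorphisms of a connected
quintic graph, and let $e=\{x,y\}$ be an edge. Then $(G_x,G_e,G_{xy})$ is one of
the amalgams $\am sj$, and $G$ is $s$-transitive.
\end{cor}

The cubic version of these results is due to Tutte \cite{tutte} and to
Djokovi\'c and Miller \cite{dm}. In valency five, Weiss treated $s\ge4$
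\cite{weisspres}, Zhou and Feng found the soluble vertex stabilisers \cite{zf},
and Guo and Feng found the non-soluble ones \cite{gf}. Morgan's proof quotes
\cite{weissp} and \cite{weissbn} to control the kernel of an edge,
\cite{weisspres} for the seven largest amalgams, and \cite{zf} for the soluble
vertex stabilisers. It then finds the remaining edge stabilisers case by case,
and proves uniqueness by counting double cosets in automorphism groups.

None of those results is used here. When the kernel of an edge is non-trivial, we
work along the line fixed by a Sylow 3-subgroup of an arc stabiliser. The groups
that occur along this line have order four and are irreducible under the Sylow
subgroup. This quickly bounds $s$, and it forces the commutator maps to be
monomials over $\F_4$. The seven amalgams then correspond to subgroups of two
groups of order 36. When the kernel is trivial, the amalgam can be read off from
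a subgroup of $\cyc4\wr\cyc2$, $\sym4\times\cyc2$ or $\sym4\wr\cyc2$. In every
case we identify the amalgam itself, so no double cosets have to be counted.

Several of the ingredients are classical. Shifting subgroups along a path, and
the inequality $3k\ge2n$ of Proposition \ref{prop:n}, go back to Tutte and Sims
\cite{tutte,sims}; see also \cite{dm}. Root groups of this kind appear in the
work of Gardiner and Weiss \cite{gardiner,weissbn,weisstree}, and the line fixed
by a Cartan subgroup is a tool of Delgado and Stellmacher \cite{dgs}. Lemma
\ref{lem:sol} is the easiest case of Thompson's factorisation argument
\cite[Chapter 9]{ks}, which Weiss applied to graphs in \cite{weissp}. Lemma
\ref{lem:five} is the usual Bruhat decomposition in rank one. The models in
Section \ref{sec:large} are the familiar ones from $\aut{\mathrm{PSL}_3(4)}$ and
$\aut{\mathrm{Sp}_4(4)}$, although we need no facts about those groups.

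We keep the names $\am sj$ of \cite{morgan}, but derive the presentations afresh
on our own generators. Readers comparing tables should note two misprints in the
2012 preprint: the presentation for $\am24$ lacks the relation $b^2=c^2$, and the
entry $B$ for $\am46$ should describe a group of order $1152$.

Our notation is as follows. The set of neighbours of a vertex $v$ is $\Delta(v)$.
The kernel of $G_v$ on $\Delta(v)$ is $G_v^{[1]}$, and the induced permutation
group is the \emph{local group}. We put
$G_{xy}^{[1]}=G_x^{[1]}\cap G_y^{[1]}$. Groups act on the right, and
$[a,b]=a^{-1}a^b$.

Section \ref{sec:pre} fixes the setting. Sections \ref{sec:s} and \ref{sec:large}
deal with $G_{xy}^{[1]}\ne1$, and Sections \ref{sec:sol} and \ref{sec:nonsol}
with $G_{xy}^{[1]}=1$. Section \ref{sec:pres} separates the types and gives the
presentations, and Section \ref{sec:proofs} assembles the proofs.

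\section{Preliminaries}\label{sec:pre}

A \emph{finite amalgam of degree $(5,2)$} is a triple $(A_1,A_2,B)$ of finite
groups, with $B$ embedded in $A_1$ with index 5 and in $A_2$ with index 2. It is
\emph{primitive} if no non-trivial subgroup of $B$ is normal in both $A_i$. Two
amalgams have the same \emph{type} if there are isomorphisms $A_i\to A_i'$
($i=1,2$) taking $B$ onto $B'$. They are \emph{isomorphic} if these maps can be
chosen to agree on $B$.

The \emph{universal completion} $G=A_1*_BA_2$ acts symmetrically on $\Gamma_5$,
with $(G_x,G_e,G_{xy})=(A_1,A_2,B)$ for some edge $e=\{x,y\}$. The action is
faithful exactly when the amalgam is primitive. Conversely, a symmetric subgroup
$G$ of $\aut{\Gamma_5}$ equals $G_x*_{G_{xy}}G_e$. These statements are
\cite[I.4.1]{serre}, applied to the subdivided tree.

We therefore fix a locally finite, symmetric group $G\le\aut{\Gamma_5}$ and an
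edge $e=\{x,y\}$, and we write $B=G_{xy}$. The local group is $\cyc5$,
$\dih{10}$, $\frob$, $\alt5$ or $\sym5$. As 5 is prime, a normal subgroup of
$G_x$ either lies in $G_x^{[1]}$ or is transitive on $\Delta(x)$.

Besides Sylow's theorem and the Frattini argument we use two textbook facts
\cite{ks}. The Fitting subgroup of a finite soluble group contains its own
centraliser. If an automorphism $a$ of a finite abelian group $W$ has order prime
to $|W|$, then $W=C_W(a)\times[W,a]$.

\begin{lem}\label{lem:basic}
Let $K\le B$, and suppose that $N_{G_x}(K)$ is transitive on $\Delta(x)$. If
$K\nml G_e$, or if $N_{G_y}(K)$ is transitive on $\Delta(y)$, then $K=1$.
\end{lem}
\begin{proof}
By connectivity $N_G(K)$ is transitive on edges. So $K$ fixes both ends of every
edge.
\end{proof}

\begin{lem}\label{lem:primes}
The group $B$ is a soluble $\{2,3\}$-group, and it is a $2$-group if the local
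group is soluble. Only the identity of $G$ fixes pointwise a ball of sufficiently
large radius.
\end{lem}
\begin{proof}
List the vertices as $x=v_1,v_2,\dots$, each after the first being adjacent to an
earlier one. Put $B_0=B$, and let $B_i$ be the kernel of $B_{i-1}$ on
$\Delta(v_i)$. Since $B_{i-1}$ fixes $v_i$ and one of its neighbours,
$B_{i-1}/B_i$ embeds in a point stabiliser of the local group. Since $B$ is
finite, $B_i=1$ for some $i$.
\end{proof}

\begin{lem}\label{lem:five}
Let $Y=\grp{Y_0,w}$, where $Y_0=CU$ is a subgroup which is the product of
subgroups $C$ and $U\cong2^2$. Suppose that $N_C(U)$ is transitive on
$U\setminus\{1\}$, that $C^w=C$, and that $w^2=(wu)^3=1$ for some $1\ne u\in U$.
Then $|Y:Y_0|\le5$.
\end{lem}
\begin{proof}
We have $Y_0wY_0=Y_0wU$. For $c\in N_C(U)$, the element $wu^cw$ is the conjugate
of $wuw=uwu$ by $c^w\in C$, so it lies in $Y_0wU$. Hence $Y_0\cup Y_0wU$ is
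closed under right multiplication by $Y_0$ and by $w$, and so equals $Y$.
\end{proof}

\section{Values of $s$}\label{sec:s}

\begin{lem}\label{lem:sol}
If the local group is soluble, then $G_x=\grp a\rtimes B$ with $a$ of order $5$,
and $G_{xy}^{[1]}=1$.
\end{lem}
\begin{proof}
Put $K=G_x^{[1]}$. Then $B$ is a 2-group and $B/K$ is cyclic. Suppose that
$C_{G_x}(K)\le K$. Then $K\ne1$, and $W=\Omega_1(Z(K))$ contains
$W_0=\Omega_1(Z(B))\ne1$.

Consider the elementary abelian subgroups of $B$ of largest order. If they all
lay in $K$, they would generate a normal subgroup of both $G_x$ and $G_e$,
against Lemma \ref{lem:basic}. So one of them, $A$, contains an element
$j\notin K$. Now $|A:A\cap K|=2$ and $|(A\cap K)W|\le|A|$, whence
$|W:C_W(j)|\le|W:W\cap A|\le2$. Together with a suitable $G_x$-conjugate, $j$
generates a group inducing $\dih{10}$ on $\Delta(x)$. This group contains an
element $b$ of order 5, and $|[W,b]|=|W:C_W(b)|\le4$. So $b$ centralises $W$, and
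Lemma \ref{lem:basic} gives $W_0=1$, a contradiction.

Thus $C_{G_x}(K)$ is transitive on $\Delta(x)$ and contains an element $a$ of
order 5. As $K\times\grp a\nml G_x$, we have $\grp a\nml G_x$. Finally $a$
centralises $G_{xy}^{[1]}$, which is therefore trivial by Lemma \ref{lem:basic}.
\end{proof}

For the rest of this section assume that $G_{xy}^{[1]}\ne1$. The local group is
then $\alt5$ or $\sym5$. Put $Q_v=O_2(G_v^{[1]})$ for each vertex $v$. If $u$ and
$v$ are adjacent, then $Q_u\le O_2(G_{uv})$, and $O_2(G_{uv})$ induces a subgroup
of the regular four-group on $\Delta(v)\setminus\{u\}$, with kernel $Q_v$.

\begin{lem}\label{lem:cent}
We have $Q_x\cap Q_y\ne1$ and $C_{G_x}(Q_x)\le Q_x$.
\end{lem}
\begin{proof}
As $O_3(\alt4)=O_3(\sym4)=1$, we have $O_3(B)=O_3(G_x^{[1]})$, and this group is
trivial by Lemma \ref{lem:basic}. So the Fitting subgroups of $G_{xy}^{[1]}$ and
$G_x^{[1]}$ are 2-groups. The first is non-trivial and lies in $Q_x\cap Q_y$, and
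the second is $Q_x$. By Lemma \ref{lem:basic}, applied to $Q_x\cap Q_y$, the
group $C_{G_x}(Q_x)$ is intransitive on $\Delta(x)$. Hence it lies in
$G_x^{[1]}$, and so in $Q_x$.
\end{proof}

Let $H$ be a Sylow 3-subgroup of $B$. It is a Sylow subgroup of the stabiliser of
every arc that it fixes. So at each vertex that it fixes, it induces a 3-cycle
and fixes exactly two neighbours. The fixed vertices of $H$ therefore form a line
$\Sigma$, which we label by $\Z$. By Sylow's theorem $N_G(H)$ is transitive on
the arcs of $\Sigma$, so it induces every translation and every reflection of
$\Sigma$. We shall use these symmetries freely. For $i\le j$ put
\[ Q[i,j]=Q_i\cap Q_{i+1}\cap\dots\cap Q_j. \]

\begin{lem}\label{lem:n}
There is an integer $n\ge3$ such that $Q[1,n]=1$ and, for $1\le m<n$, the group
$Q[1,m]$ induces the regular four-group on $\Delta(m+1)\setminus\{m\}$, with
kernel $Q[1,m+1]$.
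\end{lem}
\begin{proof}
For every $m\ge1$, the group $Q[1,m]$ induces an $H$-invariant subgroup of the
four-group, with kernel $Q[1,m+1]$. This subgroup has order 1 or 4. Let $n$ be
the least $m$ for which it has order 1.

For $m<n$ the group $Q[1,m]$ fixes the path $(1,\dots,m+1)$ and is transitive on
its four continuations. By induction $G$ is transitive on $n$-arcs. Hence
$Q_{v_1}\cap\dots\cap Q_{v_n}\le Q_{v_{n+1}}$ for every $n$-arc
$(v_1,\dots,v_{n+1})$. Applying this repeatedly, we see that $Q[1,n]\le Q_v$ for
every vertex $v$ on the same side of the edge $\{n-1,n\}$ as $n$. This half-tree
contains arbitrarily large balls, so $Q[1,n]=1$ by Lemma \ref{lem:primes}.
Lemma \ref{lem:cent} gives $n\ge3$.
\end{proof}

Define the \emph{root groups} $U_i=Q[i+1,i+n-1]$ for $i\in\Z$. Each $U_i$ is a
four-group whose involutions are permuted transitively by $H$. It fixes the
vertices $i,\dots,i+n$, and it is regular on $\Delta(i+n)\setminus\{i+n-1\}$ and
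on $\Delta(i)\setminus\{i+1\}$. In particular $\grp{U_i,U_{i+n}}$ is transitive
on $\Delta(i+n)$. Write $U[i,j]=U_iU_{i+1}\cdots U_j$, with $U[i,j]=1$ if $j<i$.
Lemma \ref{lem:n} and induction on $j-i$ give
\begin{equation}\label{eq:UQ}
U[i,j]=Q[j+1,i+n-1]\quad\text{and}\quad|U[i,j]|=4^{j-i+1}
\qquad(0\le j-i\le n-2).
\end{equation}
Label $\Sigma$ so that $x=n$ and $y=n-1$, and put $P=O_2(B)$. Then
\[ Q_x=U[1,n-1],\qquad Q_y=U[0,n-2],\qquad P=U_0Q_x=U[0,n-1]. \]
As $|P|=4^n$, each element of $P$ is uniquely a product $z_0\cdots z_{n-1}$ with
$z_i\in U_i$. The reflection of $\Sigma$ at $x$ takes $U_i$ to $U_{n-i}$, and the
reflection exchanging $x$ and $y$ takes $U_i$ to $U_{n-1-i}$.

\begin{prop}\label{prop:n}
We have $n\in\{3,4\}$. Moreover $[U_i,U_j]=1$ for $|i-j|<n-1$, while
$[U_0,U_{n-1}]\ne1$.
\end{prop}
\begin{proof}
Let $k$ be the least positive integer with $[U_0,U_k]\ne1$. By Lemma
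\ref{lem:cent}, $k\le n-1$. By translation, $[U_i,U_j]=1$ whenever $|i-j|<k$. We
first show that
\begin{equation}\label{eq:centre}
Z(Q_x)=U[n-k,k].
\end{equation}
The right side is certainly central. Conversely, let $z_1\cdots z_j\in Z(Q_x)$
with $z_j\ne1$, suppose that $j>k$, and put $i=j-k$. The group $U_i$ normalises
$U[1,i]$, and it normalises $U[i+1,j]=Q[j+1,i+n]$ because it fixes the vertices
involved. By unique factorisation it centralises $z_{i+1}\cdots z_j$, and hence
$z_j$. But $C_{U_j}(U_i)$ is a proper $H$-invariant subgroup of $U_j$, so it is
trivial, a contradiction. Thus $Z(Q_x)\le U[1,k]$, and reflection at $x$ gives
\eqref{eq:centre}.

As $Z(Q_x)\ne1$, we have $U_k\le Z(Q_x)$ and, by translation,
$U_0\le Z(Q_k)=U[0,2k-n]$. Since $U_0$ fixes $x$ and $U_k$ fixes $k$,
\[ 1\ne[U_0,U_k]\le U[n-k,k]\cap U[0,2k-n]. \]
Hence $n-k\le2k-n$, that is, $3k\ge2n$.

If $2k\ge n+3$, then $U_{k-1}\le B$ is centralised by both $\grp{U_0,U_n}$ and
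$\grp{U_1,U_{n+1}}$. This contradicts Lemma \ref{lem:basic} at the edge
$\{n,n+1\}$. So $2k\le n+2$, and $(n,k)$ is $(3,2)$, $(4,3)$ or $(6,4)$.

Suppose that $(n,k)=(6,4)$. Then $Z(Q_x)=U[2,4]=Q[5,7]$ has index 16 in $Q_x$,
and index 4 in the elementary abelian group $Q[5,6]=U[1,4]$. As $G_x$ is
2-transitive on $\Delta(x)$, the five groups $Q_x\cap Q_v$ with $v\in\Delta(x)$
are elementary abelian and meet pairwise in $Z(Q_x)$. Since $1+5\cdot3=16$, they
cover $Q_x$. So $Q_x$ has exponent 2 and is abelian, a contradiction.
\end{proof}

The groups $U_0,\dots,U_{n-1}$ show, one step at a time, that $B$ is transitive
on the $(n+1)$-arcs beginning with $(y,x)$. We shall see that $s=n+1$.

\section{The non-soluble case when $s\ge4$}\label{sec:large}

We first construct seven amalgams. Let $n\in\{3,4\}$, let $\F=\F_4$ and let
$V=\F^{n-1}$. For $(\xi,\eta)\in\F^2$ put
\[ \nu(\xi,\eta)=(\xi,\eta)\ \text{ if }n=3,\qquad
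   \nu(\xi,\eta)=(\xi^2,\xi\eta,\eta^2)\ \text{ if }n=4. \]
Let $L=\mathrm{SL}_2(4)\cong\alt5$ act linearly on $V$ so that $\nu$ is
equivariant. Then $L$ permutes the five lines $\F\nu(\xi,\eta)$. Define
$u_0(a),\rho\in L$ by
\[ u_0(a):(\xi,\eta)\mapsto(\xi+a\eta,\eta),\qquad
   \rho:(\xi,\eta)\mapsto(\eta,\xi), \]
and note that $\rho u_0(1)$ has order 3. For $1\le i<n$ let $u_i(c)$ be $c$ times
the $i$th basis vector of $V$, so that $u_i(c)^\rho=u_{n-i}(c)$.

Anticipating Proposition \ref{prop:large}, we write $U_i=\{u_i(c)\mid c\in\F\}$.
In the group $P_n=V\rtimes U_0$ we have $[U_i,U_j]=1$ unless $\{i,j\}=\{0,n-1\}$,
and
\begin{equation}\label{eq:comm}
[u_0(a),u_{n-1}(b)]=
\begin{cases}u_1(ab)&\text{if }n=3,\\ u_1(a^2b)\,u_2(ab)&\text{if }n=4.\end{cases}
\end{equation}
The following maps, where $\alpha,\beta\in\F^\times$, preserve these relations
and so are automorphisms of $P_n$:
\begin{equation}\label{eq:auts}
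\begin{aligned}
d(\alpha,\beta)&:\ u_0(c)\mapsto u_0(\alpha c),\quad
   u_i(c)\mapsto u_i(\alpha^{n-1-i}\beta c)\quad(1\le i<n),\\
f&:\ u_i(c)\mapsto u_i(c^2),\\
g&:\ u_i(c)\mapsto u_{2-i}(c)\quad\text{if }n=3,\\
g&:\ u_0(c),u_1(c),u_2(c),u_3(c)\mapsto u_3(c^2),u_2(c),u_1(c^2),u_0(c)
   \quad\text{if }n=4.
\end{aligned}
\end{equation}
Put $T=\{d(\alpha,\beta)\}\cong3^2$, $\widehat D=T\grp f$ and
$\widehat M=\widehat D\grp g$. The last two groups have orders 18 and 36.

Every automorphism of $P_n$ normalising each $U_i$ lies in $\widehat D$. Indeed,
after multiplication by an element of $\widehat D$ it fixes $u_{n-1}(1)$ and
centralises $U_0$, and then it is trivial by \eqref{eq:comm}. Consequently
$\widehat M$ is the group of all automorphisms that preserve or reverse the
sequence $(U_0,\dots,U_{n-1})$.

The group $\widehat D$ acts faithfully on $V$. In $\aut V$ we have
$T=T_0\times T_1$, where $T_0=\{d(\alpha,\alpha^{n-2})\}$ is the diagonal
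subgroup of $L$ and $T_1=\{d(1,\beta)\}$ is the group of scalars. So $\widehat D$
normalises $L$, and $L\cap\widehat D=T_0$. Call $M\le\widehat M$
\emph{admissible} if $T_0\le M\not\le\widehat D$. For such $M$ put
$D=M\cap\widehat D$ and
\[ \mathcal A(M)=(V\rtimes LD,\ P_n\rtimes M,\ P_n\rtimes D), \]
where $P_n\rtimes D$ is identified with $V\rtimes U_0D$. Conjugating $M$ by an
element of $\widehat D$ gives an isomorphic amalgam.

\begin{lem}\label{lem:models}
Each $\mathcal A(M)$ is a primitive amalgam of degree $(5,2)$. Up to conjugacy
under $\widehat D$, the admissible groups are the seven in Table \ref{tab:pres2}.
\end{lem}
\begin{proof}
The degree is $(5,2)$ since $|LD|=20|D|$. Let $K\le P_nD$ be normal in both $VLD$
and $P_nM$, and take $t\in M\setminus D$. As $O_2(VLD)=V$, the group
$K_0=K\cap V$ equals $O_2(K)$, so it is normalised by $\rho t$. If
$K_0\le U_1\cdots U_j$ with $1\le j<n$, then conjugation by $\rho t$ gives
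$K_0\le U_0\cdots U_{j-1}$, and hence $K_0\le U_1\cdots U_{j-1}$. So $K_0=1$.
Then $K$ centralises $V$, and $K=1$ because $V$ is its own centraliser in $VLD$.

If $n=3$, then $g$ commutes with $f$ and $d(\alpha,\beta)^g=d(\beta,\alpha)$.
Hence $\widehat M/T_0=\widehat D/T_0\times\grp{fg}\cong\sym3\times\cyc2$. This
group has six classes of subgroups not contained in the first factor, and they
are the ones listed.

If $n=4$, then $T_0$ centralises $U_2$ but not $U_1$. So $M$ contains
$T_0T_0^t=T$. As $g^2=f$, the group $\widehat M/T$ is cyclic of order 4, and
therefore $M=\widehat M$.
\end{proof}

\begin{prop}\label{prop:large}
If $G_{xy}^{[1]}\ne1$, then $(G_x,G_e,B)\cong\mathcal A(M)$ for some admissible
$M$.
\end{prop}
\begin{proof}
We return to the notation of Section \ref{sec:s}.

\smallskip\noindent\emph{Step 1: the group $P$.}
Identify each $U_i$, $0\le i<n$, with the additive group of $\F$. Then $H$ acts
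on $U_i$ through a non-trivial character $\chi_i:H\to\F^\times$. By Proposition
\ref{prop:n}, the group $Q_x\cap Q_y=U[1,n-2]$ is central in $P$. So commutation
is a non-zero, bi-additive, $H$-equivariant map
$U_0\times U_{n-1}\to U[1,n-2]$. If $n=4$, the reflection exchanging $x$ and $y$
shows that both of its components are non-zero.

The component in $U_l$, like every bi-additive map $\F\times\F\to\F$, is uniquely
an $\F$-linear combination of the monomials $a^ib^j$ with $i,j\in\{1,2\}$. By
equivariance, $a^ib^j$ can occur only if $\chi_0^i\chi_{n-1}^j=\chi_l$. Two such
equations would make one of the three characters trivial. So each component is a
multiple of a single monomial. After changes of coordinate of the form
$c\mapsto\gamma c$ or $c\mapsto\gamma c^2$, the component in $U_{n-2}$ is $ab$
and, if $n=4$, the component in $U_1$ is $ab$ or $a^2b$.

Let $n=4$. The group $U_2=Q[3,5]$ is centralised by $\grp{U_0,U_4}$, which is
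transitive on $\Delta(x)$. So $U_2$ is the intersection of the groups $Q_v$ with
$v\in\{x\}\cup\Delta(x)$. Hence $U_2\nml G_x$, and likewise $U_1\nml G_y$. The
normal subgroup $C_{G_x}(U_2)$ of $G_x$ induces at least $\alt5$ on $\Delta(x)$.
Its Sylow 3-subgroup $C_H(U_2)$ therefore acts non-trivially on $\Delta(x)$, and
so on $U_0$. If both components were $ab$, we would have $C_H(U_1)=C_H(U_2)$, and
by translation $C_H(U_0)=C_H(U_2)$, a contradiction.

Thus \eqref{eq:comm} holds in both cases, and we identify $P$ with $P_n$ and
$Q_x$ with $V$.

\smallskip\noindent\emph{Step 2: the group $G_e$.}
Put $M=N_{G_e}(H)$ and $D=N_B(H)$. Then $D$ fixes $\Sigma$ pointwise and has
index 2 in $M$, and the elements of $M\setminus D$ reverse
$(U_0,\dots,U_{n-1})$. An element of $H$ centralising $U_0$ and $U_{n-1}$
centralises $P$ by \eqref{eq:comm}, so it is trivial by Lemma \ref{lem:cent}.
Hence the action of $B$ on $P/Q_x$ and $P/Q_y$ gives a homomorphism
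$B\to\sym3\times\sym3$ whose kernel is a 2-group, and so lies in $P$. It follows
that $PH\nml G_e$, and the Frattini argument gives $G_e=PM$.

An element of $P$ whose first non-trivial factor lies in $U_i$ moves the vertex
$i+n+1$. Thus $P\cap M=P\cap D=1$. By Lemma \ref{lem:cent}, $M$ acts faithfully
on $P$. So we may regard $M$ as a subgroup of $\widehat M$, with
$D=M\cap\widehat D$, $G_e=P\rtimes M$ and $B=P\rtimes D$.

\smallskip\noindent\emph{Step 3: the group $G_x/Q_x$.}
By Lemma \ref{lem:cent}, $G_x/Q_x$ acts faithfully on $V$. The group $U_1$ is
normal in $B$: for $n=3$ it is $Q_x\cap Q_y$, and for $n=4$ this was shown in
Step 1. So it has one $G_x$-conjugate for each neighbour of $x$, and reflection
at $x$ shows that the one belonging to $n+1$ is $U_{n-1}$. These conjugates are
thus $U_1$ and the images of $U_{n-1}$ under $U_0$. They are the five lines
$\F\nu(\xi,\eta)$.

Put $W=U[2,n-1]$. Consider the automorphisms of the group $V$ that permute the
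five lines and act trivially on $W$ and on $V/W$. Each of them fixes $U_{n-1}$
and is determined by the image of $U_1$, so there are at most four. Both
$U_0^\rho$ and $U_n$ supply four, the latter being the reflection of $U_0$ at
$x$. Hence $U_n$ acts as $U_0^\rho$, and $\grp{U_0,U_n}$ induces $L$ on $V$.

As $G_x=\grp{U_0,U_n}B$, we conclude that $G_x/Q_x=LD$. The Sylow 3-subgroup $H$
of this group meets $L$ in a subgroup of order 3, which must be
$L\cap\widehat D=T_0$. So $M$ is admissible, and $H$ is $T_0$ or $T$.

\smallskip\noindent\emph{Step 4: the group $G_x$.}
It remains to find a complement $Y$ to $Q_x$ in $G_x$ that contains $U_0D$. The
action of $Y$ on $V$ will then give an isomorphism $G_x\to V\rtimes LD$ which is
the identity on $B$, as required.

If $H=T$, then $Q_xT_1\nml G_x$ and $C_{Q_x}(T_1)=1$. By the Frattini argument we
may take $Y=N_{G_x}(T_1)$.

If $H=T_0$, then $n=3$ by Lemma \ref{lem:models}, so the elements of order 3 in
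$L$ have no non-trivial fixed points on $V$. As $\rho$ normalises $T_0$, the
Frattini argument lifts $\rho$ to an element $w\in N_{G_x}(H)$. This element
normalises $D$, which is the kernel of $N_G(H)$ on $\Sigma$. Moreover
\[ w^2\in C_{Q_x}(H)=1\qquad\text{and}\qquad(wu_0(1))^3\in C_{Q_x}(wu_0(1))=1. \]
By Lemma \ref{lem:five}, with $C=D$ and $U=U_0$, the group $Y=\grp{U_0D,w}$ has
order at most $20|D|=|LD|$. It maps onto $LD$, so it is a complement.
\end{proof}

\section{The soluble case}\label{sec:sol}

Let $\Z_4=\Z/4\Z$, and write $\cyc4\wr\cyc2=\Z_4^2\rtimes\grp\sigma$, where
$\sigma$ exchanges the coordinates. Take a $\sigma$-invariant subgroup
$B\le\Z_4^2$ and an element $c\in\Z_4$ with $(c,c)\in B$. Let $(i,j)\in B$ act on
$\grp a\cong\cyc5$ by $a\mapsto a^{2^i}$, and put
\[ \mathcal A(B,c)=\bigl(\grp a\rtimes B,\ B\grp{(c,0)\sigma},\ B\bigr). \]
This amalgam is primitive: a subgroup of $B$ that is normal in the first group
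has zero first coordinate, and if it is also normal in the second then it is
$\sigma$-invariant. The amalgam depends on $c$ only modulo
$\{i+j\mid(i,j)\in B\}$, since replacing the generator $t=(c,0)\sigma$ by
$(i,j)t$ replaces $t^2=(c,c)$ by $(c+i+j,c+i+j)$. There are seven choices for $B$
and eleven for the pair $(B,c)$. They are shown in Table \ref{tab:sol}.

\begin{table}[ht]
\centering
\setlength{\extrarowheight}{2pt}
\begin{tabular}{c|c|c}
\hline\hline
$B$ & $c$ & Amalgams\\ \hline
$0$ & $0$ & $\am11$\\
$\grp{(2,2)}$ & $0$, $2$ & $\am12$, $\am13$\\
$\grp{(2,0),(0,2)}$ & $0$ & $\am14$\\
$\grp{(1,1)}$ & $0$, $1$ & $\am21$, $\am22$\\
$\grp{(1,3)}$ & $0$, $2$ & $\am23$, $\am24$\\
$\grp{(1,1),(0,2)}$ & $0$, $1$ & $\am25$, $\am26$\\
$\Z_4^2$ & $0$ & $\am31$\\
\hline\hline
\end{tabular}
\caption{The amalgams $\mathcal A(B,c)$.}
\label{tab:sol}
\end{table}

\begin{prop}\label{prop:sol}
If the local group is soluble, then $(G_x,G_e,B)$ is isomorphic to an amalgam in
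Table \ref{tab:sol}.
\end{prop}
\begin{proof}
By Lemma \ref{lem:sol}, $G_x=\grp a\rtimes B$. Define $\varphi:B\to\Z_4$ by
$a^b=a^{2^{\varphi(b)}}$, so that $\ker\varphi=G_x^{[1]}$, and choose
$t\in G_e\setminus B$. The assignments
\[ b\mapsto(\varphi(b),\varphi(b^t)),\qquad t\mapsto(\varphi(t^2),0)\sigma \]
define a homomorphism $G_e\to\cyc4\wr\cyc2$. Its kernel is $G_{xy}^{[1]}=1$, and
it identifies our amalgam with $\mathcal A(B,\varphi(t^2))$.
\end{proof}

\section{The non-soluble case when $s\le3$}\label{sec:nonsol}

\begin{prop}\label{prop:nonsol}
The primitive amalgams whose local group contains $\alt5$ and for which
$G_{xy}^{[1]}=1$ are $\am27$, $\am28$, $\am29$ and $\am32,\dots,\am35$, as
constructed below.
\end{prop}
\begin{proof}
Put $K=G_x^{[1]}$, and suppose first that $K=1$. Then $G_x$ is $\alt5$ or
$\sym5$, and $B$ is $\alt4$ or $\sym4$. As $Z(B)=1$, the group $G_e$ embeds in
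$\aut B\times G_e/B=\sym4\times\cyc2$, meeting the first factor in $B$. For
$B=\alt4$ the image is the graph of the sign map or $\alt4\times\cyc2$, and for
$B=\sym4$ it is the whole group. These are the amalgams $\am27$, $\am28$ and
$\am29$. They are primitive because $B$ is core-free in $G_x$.

Now let $K\ne1$. The action on $\Delta(x)\setminus\{y\}$ and
$\Delta(y)\setminus\{x\}$ embeds $G_e$ in $\sym4\wr\cyc2$, with $B$ in the base
group. Here $K$ is a normal subgroup of $\alt4$ or $\sym4$ in the second factor,
so it contains the four-group and $\aut K$ is soluble.

Let $R$ be the last term of the derived series of $G_x$. It centralises $K$ and
induces $\alt5$ on $\Delta(x)$. An element of order 3 in $R\cap B$ centralises
the four-group in the second factor, so it lies in the first factor, that is, in
$G_y^{[1]}$. Hence 3 divides $|K|$, and $\alt4\times\alt4\le B$.

The action of $G_x$ on $\Delta(x)$ and on $O^2(K)=\alt4$ now gives a homomorphism
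$G_x\to\sym5\times\sym4$. It extends our embedding of $B$, and its kernel lies in
$B$, so it is injective. It takes $R$ onto $\alt5\times1$. The amalgam is
therefore
\begin{equation}\label{eq:wr}
\bigl((\alt5\times1)B,\ G_e,\ B\bigr),\qquad
\alt4^2\le G_e\le\sym4\wr\cyc2,\qquad B=G_e\cap\sym4^2.
\end{equation}
It is determined by $G_e/\alt4^2$, a subgroup of $\cyc2\wr\cyc2$ not contained in
the base group. Relabelling the neighbours conjugates this subgroup by an element
of the base group. Up to such conjugacy there are four choices, isomorphic to
$\cyc2$, $2^2$, $\cyc4$ and $\dih8$. They give $\am32$, $\am33$, $\am34$ and
$\am35$ respectively.

Conversely, in \eqref{eq:wr} a subgroup of $B$ that is normal in the first group
lies in $1\times\sym4$. If it is also normal in $G_e$, it lies in $\sym4\times1$
too. So these four amalgams are primitive, and in each of them $G_{xy}^{[1]}=1$.
\end{proof}

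\section{Uniqueness and presentations}\label{sec:pres}

\begin{lem}\label{lem:types}
No two of the 25 amalgams have the same type.
\end{lem}
\begin{proof}
Suppose that two of them have isomorphic groups $A_1$. If $A_1$ is soluble or is
$\alt5$, Table \ref{tab:main} shows that their groups $A_2$ are not isomorphic.
The pair $\am33,\am34$ is separated by $A_2/O^2(A_2)$. The only other pairs are
$\am41,\am42$ and $\am44,\am43$. By \eqref{eq:auts}, the group induced by $A_2$
on $Z(O_2(B))=U_1$ is $\sym3$ for the first member of each pair and $\cyc3$ for
the second.
\end{proof}

In Table \ref{tab:pres} we use the following sets of relators:
\begin{align*}
\mathcal R&=\{u^2,\ h^3,\ (uh)^3,\ w^2,\ (wh)^2,\ (wu)^3\},\\
\mathcal S&=\{r^2,\ [r,u],\ (rh)^2,\ [r,w]\},\\
\mathcal C&=\{[p,q^t]\mid p\in\{u,h,w\},\ q\in\{u,h\}\},\\
\mathcal C'&=\{[p,q^t]\mid p\in\{u,h,r,w\},\ q\in\{u,h,r\}\}.
\end{align*}

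\begin{table}[ht]
\centering
\setlength{\extrarowheight}{2.5pt}
\begin{tabular}{c|l|l}
\hline\hline
Type & Generators & Relators\\ \hline
$\am11$ & $a,t$ & $a^5,\ t^2$\\
$\am12$ & $a,b,t$ & $a^5,\ a^ba,\ b^2,\ t^2,\ [b,t]$\\
$\am13$ & $a,t$ & $a^5,\ a^{t^2}a,\ t^4$\\
$\am14$ & $a,b,t$ & $a^5,\ a^ba,\ [a,b^t],\ b^2,\ t^2,\ [b,b^t]$\\ \hline
$\am21$ & $a,b,t$ & $a^5,\ a^ba^{-2},\ b^4,\ t^2,\ [b,t]$\\
$\am22$ & $a,t$ & $a^5,\ a^{t^2}a^{-2},\ t^8$\\
$\am23$ & $a,b,t$ & $a^5,\ a^ba^{-2},\ b^4,\ t^2,\ b^tb$\\
$\am24$ & $a,b,t$ & $a^5,\ a^ba^{-2},\ b^4,\ t^2b^2,\ b^tb$\\
$\am25$ & $a,b,z,t$ &
  $a^5,\ a^ba^{-2},\ [a,z],\ b^4,\ z^2,\ [b,z],\ t^2,\ [b,t],\ z^tb^2z$\\
$\am26$ & $a,z,t$ & $a^5,\ a^{t^2}a^{-2},\ [a,z],\ t^8,\ z^2,\ t^zt^3$\\
$\am27$ & $u,h,w,t$ & $\mathcal R,\ t^2,\ [t,u],\ (th)^2$\\
$\am28$ & $u,h,w,t$ & $\mathcal R,\ t^2,\ [t,u],\ [t,h]$\\
$\am29$ & $u,h,r,w,t$ &
  $\mathcal R,\ \mathcal S,\ t^2,\ [t,u],\ [t,h],\ [t,r]$\\ \hline
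$\am31$ & $a,b,t$ & $a^5,\ a^ba^{-2},\ [a,b^t],\ b^4,\ t^2,\ [b,b^t]$\\
$\am32$ & $u,h,w,t$ & $\mathcal R,\ \mathcal C,\ t^2$\\
$\am33$ & $u,h,r,w,t$ & $\mathcal R,\ \mathcal S,\ \mathcal C,\ t^2,\ [t,r]$\\
$\am34$ & $u,h,r,w,t$ & $\mathcal R,\ \mathcal S,\ \mathcal C,\ t^2r$\\
$\am35$ & $u,h,r,w,t$ & $\mathcal R,\ \mathcal S,\ \mathcal C',\ t^2$\\
\hline\hline
\end{tabular}
\caption{The universal completions for $s\le3$.}
\label{tab:pres}
\end{table}

\begin{table}[ht]
\centering
\setlength{\extrarowheight}{2.5pt}
\begin{tabular}{c|ccccccc}
\hline\hline
Type & $\am41$ & $\am42$ & $\am43$ & $\am44$ & $\am45$ & $\am46$ & $\am51$\\ \hline
$n$ & 3 & 3 & 3 & 3 & 3 & 3 & 4\\
$M$ & $\grp{T_0,fg}$ & $\grp{T_0,g}$ & $\grp{T,g}$ & $\grp{T,fg}$ &
  $\grp{T_0,f,g}$ & $\widehat M$ & $\widehat M$\\
\hline\hline
\end{tabular}

\medskip
\begin{minipage}{0.92\textwidth}
\emph{Generators:} $u_i(c)$ for $0\le i<n$ and $c\in\F$; the elements of $M$; and
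$w$.

\smallskip
\emph{Relations:}
\begin{itemize}
\item[(a)] $u_i(a)u_i(b)=u_i(a+b)$; $[u_i(a),u_j(b)]=1$ for $0<j-i<n-1$; and
\eqref{eq:comm}.
\item[(b)] The multiplication table of $M$, and its action \eqref{eq:auts} on the
$u_i(c)$.
\item[(c)] $w^2=(wu_0(1))^3=1$; $u_i(c)^w=u_{n-i}(c)$ for $1\le i<n$; and\\
$(d(\alpha,\beta)f^\epsilon)^w=d(\alpha^{-1},\alpha^{n-2}\beta)f^\epsilon$
whenever $d(\alpha,\beta)f^\epsilon\in M$.
\end{itemize}
\end{minipage}
\caption{The admissible groups, and the universal completions for $s\ge4$.}
\label{tab:pres2}
\end{table}

\begin{prop}\label{prop:pres}
Tables \ref{tab:pres} and \ref{tab:pres2} present the universal completions of
the 25 amalgams.
\end{prop}
\begin{proof}
To present $A_1*_BA_2$ it suffices to present $A_2$, and then to add a generator
and relations that define $A_1$ from $B$. In every row, the relations not
involving $a$ or $w$ are the evident presentation of $A_2$. For soluble $A_1$,
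the relations involving $a$ define $\grp a\rtimes B$.

For the amalgams of Section \ref{sec:nonsol}, let $B$ fix the point 5, and take
$u=(1\,2)(3\,4)$, $h=(1\,2\,3)$, $r=(1\,2)$ and $w=(1\,2)(4\,5)$. When $s=3$ these
lie in the first factor, except that $r=((1\,2),(1\,2))$ for $\am33$ and $\am34$.
Let $U$ be the four-group containing $u$ in $\grp{u,h}$, and let $C$ be the
stabiliser in $B$ of the point 4. For the amalgams of Section \ref{sec:large},
take $u=u_0(1)$, $w=\rho$, $U=U_0$ and $C=VD$.

In both cases the relations involving $w$ hold in $A_1=\grp{B,w}$. They say that
$w^2=(wu)^3=1$, and they specify the automorphism of $C$ induced by $w$. By Lemma
\ref{lem:five}, the group that they define from $B$ has order at most $5|B|$. It
maps onto $A_1$, so it is $A_1$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:tree} and \ref{thm:main}]
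Let a finite, primitive amalgam of degree $(5,2)$ be given, and let its universal
completion act on $\Gamma_5$. If $G_{xy}^{[1]}\ne1$, the amalgam is one of seven,
by Proposition \ref{prop:large} and Lemma \ref{lem:models}. Otherwise it is one
of the eleven in Proposition \ref{prop:sol} or the seven in Proposition
\ref{prop:nonsol}. All 25 have been constructed and shown to be primitive, and
their types are distinct by Lemma \ref{lem:types}. With Proposition
\ref{prop:pres} this proves Theorem \ref{thm:main}. Theorem \ref{thm:tree}
follows from the correspondence in Section \ref{sec:pre}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
Lifting $G$ to the universal cover changes neither the amalgam nor the value of
$s$, so we may work on $\Gamma_5$.

In $\mathcal A(M)$ we have $Q_x=V$, of order $4^{n-1}$, and
$Q_x\cap Q_y=U_1\cdots U_{n-2}\ne1$. So Section \ref{sec:s} applies with the same
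$n$, and $G$ is transitive on $(n+1)$-arcs. As $4^{n+1}$ does not divide
$|B|=4^n|D|$, we get $s=n+1$.

For the other amalgams, $s\ge2$ exactly when $B$ is transitive on
$\Delta(x)\setminus\{y\}$, and $s\ge3$ exactly when it is transitive on
$(\Delta(x)\setminus\{y\})\times(\Delta(y)\setminus\{x\})$. Both conditions can
be read off from the constructions. If $s\ge4$, then 64 divides $|B|$, which
leaves only $\am35$. There the stabiliser of a 3-arc is $\sym3\times\sym3$. Its
normal Sylow 3-subgroup is a Sylow subgroup of the stabiliser of the last arc,
and so fixes exactly one of the four continuations. The whole stabiliser then
fixes that continuation, and $s=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dgs} A. Delgado, D. Goldschmidt and B. Stellmacher,
\emph{Groups and Graphs: New Results and Methods}, Birkh\"auser, 1985.

\bibitem{dm} D. \v Z. Djokovi\'c and G. L. Miller, Regular groups of
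automorphisms of cubic graphs, \emph{J. Combin. Theory Ser. B} 29 (1980),
195--230.

\bibitem{gardiner} A. Gardiner, Arc transitivity in graphs,
\emph{Quart. J. Math. Oxford} 24 (1973), 399--407.

\bibitem{gf} S.-T. Guo and Y.-Q. Feng, A note on pentavalent $s$-transitive
graphs, \emph{Discrete Math.} 312 (2012), 2214--2216.

\bibitem{ks} H. Kurzweil and B. Stellmacher, \emph{The Theory of Finite Groups},
Springer, 2004.

\bibitem{morgan} G. L. Morgan, On vertex stabilisers in symmetric quintic graphs,
arXiv:1209.5248 (2012).

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{sims} C. C. Sims, Graphs and finite permutation groups,
\emph{Math. Z.} 95 (1967), 76--86.

\bibitem{tutte} W. T. Tutte, A family of cubical graphs,
\emph{Proc. Cambridge Philos. Soc.} 43 (1947), 459--474.

\bibitem{weissp} R. Weiss, An application of $p$-factorization methods to
symmetric graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979), 43--48.

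\bibitem{weissbn} R. Weiss, Groups with a $(B,N)$-pair and locally transitive
graphs, \emph{Nagoya Math. J.} 74 (1979), 1--21.

\bibitem{weisspres} R. Weiss, Presentations for $(G,s)$-transitive graphs of
small valency, \emph{Math. Proc. Cambridge Philos. Soc.} 101 (1987), 7--20.

\bibitem{weisstree} R. Weiss, Moufang trees and generalized triangles,
\emph{Osaka J. Math.} 32 (1995), 987--1000.

\bibitem{zf} J.-X. Zhou and Y.-Q. Feng, On symmetric graphs of valency five,
\emph{Discrete Math.} 310 (2010), 1725--1732.

\end{thebibliography}
\end{document}
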